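\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\bad}{{\sf Bad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ex}{\mathop{\mathbb{{}E}}\nolimits}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lc}{\bar\lambda}
\newcommand{\hist}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Partial Rejection Sampling for Hard Disks by Counting Points]{A short analysis of
Partial Rejection Sampling\\ for Hard Disks by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Jerrum showed that partial rejection sampling generates exact samples from the hard disks
model in $O(\log n)$ rounds and $O(n)$ time, in expectation, where $n$ is the expected number of disks,
whenever the intensity parameter satisfies $\lambda<0.21027$.
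We give a short, self-contained proof that follows the total number of points rather than the number of
overlapping pairs.  It uses no stochastic domination, and it covers all $\lambda<\frac14$ with no
geometry beyond the area of a disk.  The area of a circular segment extends the range to $\lambda<0.31075$.
In $d$ dimensions the proof applies when $\lambda<2^{-d}$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{hard disks model} describes a gas of equal disks whose only interaction is that they may not overlap.
Simulating it has been a test problem for sampling algorithms since the work of Metropolis et al.~\cite{MRRTT53}.
Fix a radius $r>0$ and a parameter $\lambda>0$, and put $\Lambda=[0,1]^2$ and $z=\lambda/(\pi r^2)$.
The \emph{hard disks distribution} $\mu$ is the law of a Poisson point process of intensity~$z$ on~$\Lambda$,
given that all distances between its points are at least~$2r$.
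We keep $\lambda$ fixed and let $r\to0$; implied constants may depend on~$\lambda$.

Guo and Jerrum~\cite{GJ21} adapted the partial rejection sampling method of Guo, Jerrum and Liu~\cite{GJL19}
to this model.  Their sampler, Algorithm~\ref{alg:PRS} below, starts from a Poisson process.
In each round it deletes the \emph{bad} points, those whose disk overlaps another, and refills their
neighbourhood with fresh Poisson points.  They proved that it is exact, and that it is fast
when $\lambda<0.21027$.  The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{thm:correctness}
For all $\lambda,r>0$, Algorithm~\ref{alg:PRS} halts with probability~$1$, and its output has distribution~$\mu$.
\end{theorem}

Theorem~\ref{thm:correctness} is proved in Section~\ref{sec:correctness}.
The argument there is the induction of~\cite{GJ21}, which we write in terms of densities so as to avoid
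conditioning on null events.  The new material is the run-time analysis, which also yields a better constant.

\begin{theorem}\label{thm:runtime}
Let $\lambda<\lc=3\pi/(8\pi+3\sqrt3)=0.31075+$.  Then Algorithm~\ref{alg:PRS} performs $O(\log r^{-1})$
iterations in expectation, and it can be implemented to run in expected time $O(r^{-2})$.
\end{theorem}

Theorem~\ref{thm:runtime} is proved in Section~\ref{sec:runtime}.  The idea is that deleting a bad point
opens up at most one disk of radius~$2r$, and such a disk receives $4\lambda$ fresh points on average.
If $4\lambda<1$ then, however the points are arranged, each deletion lowers the expected population by at
least $1-4\lambda$.  The population starts with mean~$z$ and cannot become negative, so the expected
number of deletions in the whole run is at most $z/(1-4\lambda)=O(r^{-2})$.
To bound the number of rounds, we apply an exponential form of this count from an arbitrary time onwards.
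It shows that the expected number of deletions still to come is at most a constant times the current number of bad points,
and geometric decay follows.  We never need to estimate how many overlaps a round creates.

The earlier analyses rest on exactly that estimate.  Guo and Jerrum show that the expected number of overlapping pairs
contracts.  They dominate the hard disks process by a Poisson process, using theorems of Preston and Strassen,
and reach $0.21027$ by correcting for double counting with an integral evaluated by computer algebra.
Wellens~\cite{Wel18} refines the same estimate with a theorem of Bollob\'as on unions of disks, and obtains
$0.2344$, the best previous constant we know of for this algorithm.  None of these ingredients is needed here.
Both constants are below $\frac14$, so a reader who wants only the known results may also skip
Lemma~\ref{lem:area}, our one geometric lemma.

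Several ideas are borrowed.  The invariant in Lemma~\ref{lem:invariant} and the grid in Lemma~\ref{lem:implement}
come from~\cite{GJ21}, although our accounting for the grid is shorter.
Feng, Vishnoi and Yin~\cite{FVY19} use a similar invariant for discrete models, under the name ``conditional Gibbs property'',
and an invariant of this kind also underlies the randomness recycler of Fill and Huber~\cite{FH00}.
The area in Lemma~\ref{lem:area} is half that of the two-disk figure used by Wellens.
The exponential supermartingale in Lemma~\ref{lem:decay} is the classical one for bounding the total progeny
of a subcritical Poisson branching process.
For other accounts of partial rejection sampling, see Jerrum~\cite{Jer24} for the discrete theory, and Moka and
Kroese~\cite{MK20} for a cell-based variant for Gibbs point processes.

Other perfect samplers are known to be efficient at higher intensities.
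Huber's~\cite{Hub12} takes near-linear time for $\lambda<\frac12$.
That of Anand, G\"obel, Pappik and Perkins~\cite{AGPP23} takes linear time under strong spatial mixing,
and hence for $\lambda<e/4$; G\"obel et al.~\cite{GJMPPS26} have recently established strong spatial mixing
in a considerably larger range.  These results concern different algorithms and do not imply Theorem~\ref{thm:runtime}.
The experiments reported in~\cite{GJ21} suggest that Algorithm~\ref{alg:PRS} itself stays fast up to $\lambda\approx0.5$,
which we do not prove.

\section{The sampling algorithm}

We write $|P|$ for cardinality and $\vol(A)$ for area.
Two distinct points are \emph{close} if their distance is less than~$2r$.
For a finite set $P\subset\Lambda$, let $\bad(P)$ consist of the points of~$P$ that are close to another point of~$P$,
and call $P$ \emph{valid} if $\bad(P)=\emptyset$.  For finite $B\subset\Lambda$ let
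\[
S(B)=\{x\in\Lambda:\|x-b\|<2r\text{ for some }b\in B\}.
\]
All Poisson processes below have intensity~$z$.

\begin{algorithm}
\caption{The partial rejection sampler of Guo and Jerrum}\label{alg:PRS}
\begin{algorithmic}
\STATE Draw a Poisson process $P$ on $\Lambda$
\WHILE {$B\gets\bad(P)$ is non-empty}
\STATE Draw a fresh Poisson process $F$ on $S(B)$
\STATE $P\gets(P\setminus B)\cup F$
\ENDWHILE
\RETURN $P$
\end{algorithmic}
\end{algorithm}

Let $P_t$ be the point set after $t$ iterations, and put
\[
B_t=\bad(P_t),\qquad G_t=P_t\setminus B_t,\qquad S_t=S(B_t).
\]
Thus $P_{t+1}=G_t\cup F_t$, where, given $P_0,\ldots,P_t$, the set $F_t$ is a Poisson process on~$S_t$.
The number of iterations is $T=\min\{t:B_t=\emptyset\}$.  The same formulas define the process after time~$T$,
when it stays constant.  Finally, $\hist_t$ is the $\sigma$-algebra generated by $B_0,\ldots,B_t$,
and $\hist_\infty$ the one generated by the whole sequence of bad sets.

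\section{Correctness (Proof of Theorem~\ref{thm:correctness})}\label{sec:correctness}

We take densities with respect to the measure $\nu$ on finite subsets of~$\Lambda$ defined by
\[
\int f\,d\nu=\sum_{n\geq0}\frac{z^n}{n!}\int_{\Lambda^n}f(\{x_1,\ldots,x_n\})\,dx_1\cdots dx_n.
\]
A Poisson process on $A\subseteq\Lambda$ has density $e^{-z\vol(A)}\one[P\subseteq A]$,
and $\mu$ has density proportional to $\one[P\text{ is valid}]$.
Since $\binom nk/n!=1/(k!\,(n-k)!)$, every measurable $f\geq0$ satisfies the standard identity
\[
\int\sum_{Q\subseteq P}f(Q,P\setminus Q)\,\nu(dP)=\iint f(Q,R)\,\nu(dQ)\,\nu(dR).
\]
If a measurable rule $\sigma$ selects a subset $\sigma(P)$ of each~$P$, then multiplying $f$ by
$\one[\sigma(Q\cup R)=Q]$ gives
\begin{equation}\label{eq:cut}
\int f\big(\sigma(P),P\setminus\sigma(P)\big)\,\nu(dP)
=\iint f(Q,R)\,\one[\sigma(Q\cup R)=Q]\,\nu(dQ)\,\nu(dR).
\end{equation}
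In words, densities are unchanged when we cut a set in two by a fixed rule, or paste the two parts back together.

\begin{lemma}\label{lem:invariant}
Given $\hist_t$, the set $G_t$ has the law of a sample from $\mu$ conditioned to have no point in~$S_t$.
\end{lemma}

\begin{proof}
We use the same letters for random sets and for the arguments of their densities.
We show by induction that $(B_0,\ldots,B_{t-1},P_t)$ has a density, with respect to $\nu^{t+1}$, of the form
\begin{equation}\label{eq:IH}
w_t\big(B_0,\ldots,B_{t-1},\bad(P_t)\big).
\end{equation}
For $t=0$ the density is the constant $e^{-z}$.

Assume \eqref{eq:IH}, and cut $P_t$ into $B_t$ and $G_t$.
For disjoint sets $B$ and~$G$, we have $\bad(B\cup G)=B$ exactly when $\bad(B)=B$ and $G$ is a valid subset of
$\Lambda\setminus S(B)$.  So, by~\eqref{eq:cut}, the density of $(B_0,\ldots,B_t,G_t)$ is
\[
w'_t(B_0,\ldots,B_t)\,\one[G_t\text{ is a valid subset of }\Lambda\setminus S_t],
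\]
where $w'_t=w_t\,\one[\bad(B_t)=B_t]$.  This is the assertion of the lemma at time~$t$.

Now multiply by $e^{-z\vol(S_t)}\one[F_t\subseteq S_t]$, the conditional density of~$F_t$, and paste $F_t$ to~$G_t$.
For fixed $B_t$ these are the parts of $P_{t+1}$ under the rule $\sigma(P)=P\cap S_t$.
By~\eqref{eq:cut} again, the density of $(B_0,\ldots,B_t,P_{t+1})$ is
\[
w'_t(B_0,\ldots,B_t)\,e^{-z\vol(S_t)}\,\one[P_{t+1}\setminus S_t\text{ is valid}].
\]
Both members of a close pair are bad, so $P_{t+1}\setminus S_t$ is valid if and only if
$\bad(P_{t+1})\setminus S_t$ is.  Hence this density has the form~\eqref{eq:IH}, with $t+1$ in place of~$t$.
\end{proof}

Theorem~\ref{thm:correctness} follows.  Whatever the past, $F_t$ is empty with probability at least~$e^{-z}$,
and then $P_{t+1}=G_t$ is valid.  So $T$ is almost surely finite.
On the event $\{T=t\}\in\hist_t$ we have $P_T=G_t$ and $S_t=\emptyset$, and all later bad sets are empty.
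Lemma~\ref{lem:invariant} therefore gives a little more than the theorem:
\begin{equation}\label{eq:output}
\text{$P_T$ has distribution $\mu$ and is independent of $\hist_\infty$.}
\end{equation}

\section{Run-time analysis (Proof of Theorem~\ref{thm:runtime})}\label{sec:runtime}

Let $W_t=\sum_{s\geq t}|B_s|$ be the number of deletions that remain to be made at time~$t$.
Suppose that a constant $u$ satisfies
\begin{equation}\label{eq:u}
z\vol(S_t)\leq u\,|B_t|\qquad\text{for all $t$, in every run.}
\end{equation}
As $S_t$ is covered by $|B_t|$ disks of radius~$2r$, we may always take $u=4\lambda$.

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:u} with $0<u<1$, and let $\delta=u-1-\ln u>0$.  Then, for all $t\geq0$,
\[
\Ex W_t\leq(1+\delta^{-1})(1+\delta)^{-t}z.
\]
\end{lemma}

\begin{proof}
Put $\theta=1/u$.  A Poisson variable $N$ of mean $m$ has $\Ex\theta^N=e^{(\theta-1)m}$.
Since $|P_{s+1}|=|P_s|-|B_s|+|F_s|$, assumption~\eqref{eq:u} gives
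\[
\Ex\big(\theta^{|P_{s+1}|}\bigm|P_0,\ldots,P_s\big)
\leq\theta^{|P_s|-|B_s|}\,e^{(\theta-1)u|B_s|}=\theta^{|P_s|}\,e^{-\delta|B_s|}.
\]
So, for fixed $t$, the sequence $\theta^{|P_s|}e^{\delta(|B_t|+\cdots+|B_{s-1}|)}$, $s\geq t$, is a non-negative
supermartingale.  It starts at $\theta^{|P_t|}$ and is eventually equal to $\theta^{|P_T|}e^{\delta W_t}$.
By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\Ex\big(\theta^{|P_T|}e^{\delta W_t}\bigm|\hist_t\big)\leq\theta^{|B_t|}\Ex\big(\theta^{|G_t|}\bigm|\hist_t\big).
\end{equation}

Let $X$ have distribution $\mu$, and put $g=\Ex\theta^{|X|}$, which is finite because valid sets have bounded size.
By~\eqref{eq:output}, the left side of \eqref{eq:fatou} equals $g\Ex(e^{\delta W_t}\mid\hist_t)$.
For the right side, let $\Pi$ be a Poisson process on~$\Lambda$.  For any fixed region~$S$,
\[
\Pr(X\cap S=\emptyset)
=\frac{\Pr(\Pi\cap S=\emptyset)\,\Pr(\Pi\setminus S\text{ is valid})}{\Pr(\Pi\text{ is valid})}\geq e^{-z\vol(S)}.
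\]
By Lemma~\ref{lem:invariant} and~\eqref{eq:u}, then, $G_t$ is distributed as $X$ conditioned on an event of probability
at least $e^{-u|B_t|}$, whence $\Ex(\theta^{|G_t|}\mid\hist_t)\leq g\,e^{u|B_t|}$.
The factor $g$ cancels from~\eqref{eq:fatou}, leaving
\[
\Ex\big(e^{\delta W_t}\bigm|\hist_t\big)\leq(\theta e^u)^{|B_t|}=e^{(1+\delta)|B_t|}.
\]
Apply Jensen's inequality, take logarithms, and average, to get
\[
\delta\Ex W_t\leq(1+\delta)\Ex|B_t|.
\]
At $t=0$ this gives $\Ex W_0\leq(1+\delta^{-1})z$, since $\Ex|B_0|\leq\Ex|P_0|=z$.
For general $t$ it gives $\Ex W_{t+1}=\Ex W_t-\Ex|B_t|\leq(1+\delta)^{-1}\Ex W_t$.
\end{proof}

With $u=4\lambda$, Lemma~\ref{lem:decay} applies to every $\lambda<\frac14$.
The next lemma serves only to improve $\frac14$ to~$\lc$.

\begin{lemma}\label{lem:area}
Inequality \eqref{eq:u} holds with $u=(8/3+\sqrt3/\pi)\lambda=\lambda/\lc$.
\end{lemma}

\begin{proof}
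Assign each point of $S_t$ to a nearest point of~$B_t$.  Every $b\in B_t$ is close to some $b'\in B_t$.
The region assigned to $b$ lies in the disk of radius $2r$ about~$b$, and on $b$'s side of the perpendicular bisector
of $b$ and~$b'$.  That line passes within distance $r$ of~$b$, so it cuts from the disk a segment of area at least
$(4\pi/3-\sqrt3)r^2$.  Hence $\vol(S_t)\leq(8\pi/3+\sqrt3)r^2|B_t|$.
\end{proof}

We turn to the cost of an iteration.  As usual, we charge unit time for an operation on real numbers (including rounding),
an array access, or the generation of a uniform variate or a Poisson variate of bounded mean.

\begin{lemma}\label{lem:implement}
Algorithm~\ref{alg:PRS} can be implemented to run in expected time $O(r^{-2}+\Ex W_0)$.
\end{lemma}

\begin{proof}
Partition $\Lambda$ into cells by a grid of spacing~$r$.  Call two cells, possibly equal, \emph{adjacent} if their row
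indices and their column indices differ by at most~$2$.  Close points lie in adjacent cells, and a valid set has at most one point
in each cell.  We store the current points in doubly linked lists, one per cell, and keep a list of the bad ones.
The passage from $P_t$ to $P_{t+1}$ has three steps.
\begin{enumerate}
\item[(i)] Mark as \emph{active} the cells adjacent to a cell containing a bad point.  There are at most $25|B_t|$ of them,
and they cover~$S_t$.  Generate a Poisson process of \emph{candidates} in each.
\item[(ii)] Compare each bad point with the candidates in adjacent cells.  The candidates that are close to a bad point
form~$F_t$.  Delete $B_t$, insert~$F_t$, and clear the marks.
\item[(iii)] Compare each point of $F_t$ with the points of $P_{t+1}$ in adjacent cells.  Since $G_t$ is valid, this finds
every close pair, and hence~$B_{t+1}$.
\end{enumerate}
Condition on $P_0,\ldots,P_t$.  The number $N_c$ of candidates in a cell~$c$ is Poisson with mean at most
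$zr^2=\lambda/\pi$, so steps (i) and (ii) take expected time $O(|B_t|)$.
In step~(iii) a cell $c'$ holds at most $1+N_{c'}$ points.  The number of comparisons is thus at most
$\sum N_c(1+N_{c'})$, summed over the $O(|B_t|)$ adjacent pairs $(c,c')$ with $c$ active.
Each term has expectation $O(1)$, even when $c=c'$.  So the iteration takes expected time $O(|B_t|)$.

The initialisation consists of steps (i) and (iii) with every cell active and every candidate kept.
It takes expected time $O(r^{-2})$, as does reading off the output.  Summing over $t$ proves the lemma.
\end{proof}

To prove Theorem~\ref{thm:runtime}, let $\lambda<\lc$ and apply Lemma~\ref{lem:decay} with $u=\lambda/\lc$
(or simply with $u=4\lambda$, if $\lambda<\frac14$).  Since $T>t$ implies $W_t\geq1$,
\[
\Ex T=\sum_{t\geq0}\Pr(T>t)\leq\sum_{t\geq0}\min\big\{1,\,(1+\delta^{-1})(1+\delta)^{-t}z\big\}=O(\log z)=O(\log r^{-1}).
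\]
Also $\Ex W_0=O(z)=O(r^{-2})$, so Lemma~\ref{lem:implement} gives the bound on the total time.

\section{Three or more dimensions}

For hard spheres in a fixed dimension $d$, take $\Lambda=[0,1]^d$ and $z=\lambda/(v_dr^d)$, where $v_d$ is the volume of the
unit ball.  Section~\ref{sec:correctness} and Lemma~\ref{lem:decay} make no use of the dimension.
A ball of radius $2r$ receives $2^d\lambda$ points on average, so \eqref{eq:u} holds with $u=2^d\lambda$.
In Lemma~\ref{lem:implement}, use a grid of spacing $r/\sqrt d$, and call cells adjacent if their indices differ by at most
$\lceil2\sqrt d\,\rceil$ in every coordinate.  The constants now depend on~$d$, and $r^{-2}$ becomes $r^{-d}$.

It follows that the algorithm is exact for every $\lambda$, and that for $\lambda<2^{-d}$ it takes
$O(\log r^{-1})$ iterations and $O(r^{-d})$ time in expectation.
The range obtained in~\cite{GJ21} is $\lambda<2^{-(d+\frac12)}$.

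\end{document}
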